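\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Topological algebraicity of function germs]{An elementary proof of the topological algebraicity of analytic function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilski, Parusi\'nski and Rond proved that a real or complex analytic function germ and finitely many analytic set germs can be made algebraic by one homeomorphism. We give a short proof based on Weierstrass division and the implicit function theorem. It needs no approximation theorem, no equisingularity theorem and no stratification theory. Along the way we show that a Nash function germ is a polynomial in suitable Nash coordinates.
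\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\K$ be $\R$ or $\C$. Since Whitney's example \cite{Wh} it has been known that an analytic germ may fail to be algebraic in every system of analytic coordinates. The obstruction disappears if homeomorphisms are allowed. This was proved for sets by Mostowski \cite{Mo}, and for functions by Bilski, Parusi\'nski and Rond, whose most general statement reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{BPR}}]\label{main}
For every analytic germ $g:(\K^n,0)\to(\K,0)$ and every finite family of analytic set germs $(V_i,0)\subset(\K^n,0)$, there is a homeomorphism germ $\sigma$ of $(\K^n,0)$ such that $g\circ\sigma$ is a polynomial germ and all the germs $\sigma^{-1}(V_i)$ are algebraic.
\end{thm}

Mostowski's theorem is the case $g=0$. The case of a function on a singular analytic space follows by embedding the space in $\K^n$ and extending the function.

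The proof in \cite{BPR} has four parts. A nested version of P\l oski's approximation theorem, derived from the desingularization theorems of Popescu \cite{Po} and Spivakovsky \cite{Sp}, deforms the data to Nash data. A variant of Varchenko's theorem \cite{Va} trivializes this deformation. A theorem of Bochnak and Kucharz \cite{BK} turns the Nash function into a polynomial times a unit. The unit is then removed by means of an $a_f$ stratification and the second Thom--Mather isotopy lemma. The later account \cite{PR} follows the same route. Mostowski's argument avoids Popescu's theorem, but it concerns only sets and also relies on Varchenko's theorem.

The purpose of this paper is to prove Theorem \ref{main} without these results. We deduce it from two statements.

\begin{thm}\label{toNash}
Let $g,f_1,\dots,f_k$ be analytic germs at $0\in\K^n$, with $g(0)=0$. There are Nash germs $\hat g,\hat f_1,\dots,\hat f_k$ and a homeomorphism germ $\sigma$ of $(\K^n,0)$ such that $g\circ\sigma=\hat g$, and $f_j\circ\sigma$ has the same zero set as $\hat f_j$ for each $j$.
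\end{thm}

\begin{thm}\label{toPoly}
Let $g,f_1,\dots,f_k$ be Nash germs at $0\in\K^n$, with $g(0)=0$. There is a Nash diffeomorphism germ $\sigma$ of $(\K^n,0)$ such that $g\circ\sigma$ is a polynomial and each $f_j\circ\sigma$ is a polynomial times a unit.
\end{thm}

Theorem \ref{toNash} is due to \cite{BPR}. We prove it by a single induction on the number of variables, whose algebraic half is in Section \ref{algebra} and whose topological half is in Section \ref{topology}. The plan of deforming and projecting one variable at a time is Mostowski's, and it rests on the method of Artin \cite{Ar68} and P\l oski \cite{Pl}. Passing to the graph of $g$ and keeping one coordinate fixed comes from \cite{Va} and \cite{BPR}. The fixed coordinate is an obstacle to Weierstrass division. We overcome it by applying a Newton lemma of Tougeron's type \cite{To} twice instead of once. The first application does the job that N\'eron's blowings-up do in \cite{Ar69}.

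The homeomorphisms are built by interpolating the motion of the roots of a Weierstrass polynomial, as in \cite{Wh} and in the work of Parusi\'nski and P\u aunescu \cite{PP}. The fibrewise Lipschitz estimate and the control of the size of functions also appear in \cite{PP}, where they are obtained from the Puiseux theorem with parameter. Here we put the control of size into the induction hypothesis and apply it to the polynomial whose roots are the \emph{differences} of the roots. The Lipschitz estimate then follows from an elementary inequality of Ostrowski \cite{Os}, and McShane's formula \cite{Mc} provides the interpolation.

Theorem \ref{toPoly} is proved in Section \ref{functions}. In the version used in \cite{BPR} and \cite{PR} the germ $g\circ\sigma$ also carries a unit, and we have not seen the statement without it. Our proof starts with the generic projection of \cite{BK} and ends with Tougeron's change of coordinates \cite{To}. Between the two, one substitution sends a denominator to infinity. This is what makes stratifications unnecessary. Section \ref{examples} contains three examples.

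\begin{rem}
We write $x=(x_1,\dots,x_n)$, $x'=(x_1,\dots,x_{n-1})$ and $\cO_n=\K\{x\}$. A germ is \emph{Nash} if it is analytic and algebraic over $\K[x]$. Nash germs form a ring $\cN_n$, and they are stable under composition, differentiation, exact division and the implicit function theorem. Apart from these facts we use Weierstrass preparation and division, the continuity of roots, invariance of domain, basic commutative algebra, and the Artin--Mazur description of Nash germs, which is recalled in Subsection \ref{modulo}.
\end{rem}

\section{Deformation of analytic germs to Nash germs}\label{algebra}

Let $\cD_n$ be the ring of germs along $[0,1]\times\{0\}\subset\K\times\K^n$ of analytic functions $a(t,x)$ such that
\[
a(t,0)\text{ is independent of }t,\qquad a(1,x)\text{ is Nash}.
\]
It contains $\cD_{n-1}[x_n]$ and $\K[x]$, and it is a domain because $[0,1]$ is connected. We set $\cO_0=\cD_0=\K$.

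A \emph{deformation} of $y\in\cO_n^m$ is a tuple $\wt y\in\cD_n^m$ with $\wt y(0,x)=y(x)$. It is \emph{faithful} if $P(y)=0$ implies $P(\wt y)=0$ for every $P\in\K[x][Y_1,\dots,Y_m]$. A faithful deformation defines a homomorphism of $\K[x]$-algebras $\K[x][y]\to\cD_n$, denoted by $a\mapsto\wt a$. It is injective, since $\wt a(0,x)=a(x)$. We apply it coefficientwise to polynomials and matrices.

The following proposition reduces the construction of faithful deformations to the case of $n-1$ variables.

\begin{prop}\label{lift}
Let $n\ge1$, and let $f_1,\dots,f_k\in\cO_n$ be germs not divisible by $x_1$. After a linear change of $x_2,\dots,x_n$, we have $f_j=u_jW_j$ with $u_j$ a unit and $W_j$ a Weierstrass polynomial in $x_n$, and there is a finite tuple $b$ in $\cO_{n-1}$, containing the coefficients of the $W_j$, with the following property. For every faithful deformation $\wt b$ of $b$ in $\cD_{n-1}$ there are deformations $\wt u_j$ of the $u_j$ such that $(\wt u_1\wt W_1,\dots,\wt u_k\wt W_k)$ is a faithful deformation of $f=(f_1,\dots,f_k)$.
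\end{prop}

By a \emph{system} $(F,y)$ we mean a tuple $F\in\K[x][Y_1,\dots,Y_m]^r$, a solution $y\in\cO_n^m$ of $F=0$, and a splitting $Y=(Y',Y'')$ of the unknowns, with $Y'$ of length $r$, such that the \emph{Jacobian}
\[
J=\det\frac{\partial F}{\partial Y'}(y)\in\cO_n
\]
is not zero. For $r=0$ we put $J=1$. We need two lemmas, which are proved at the end of the section.

\begin{lem}\label{system}
For every $y\in\cO_n^m$ there is a system $(F,y)$ such that every deformation of $y$ solving $F=0$ is faithful. If $y$ does not depend on $x_1$, the system can be chosen so that $J$ does not depend on $x_1$.
\end{lem}

\begin{lem}\label{newton}
Let $C\subset\cO_n$ be the ring of polynomials in one of the variables $x_l$ whose coefficients are convergent series in the other variables. Let $d\in C$ be a Weierstrass polynomial in $x_l$, and let $(F,y)$ be a system with $J=de$, where $e\in\cO_n\setminus d\cO_n$. Then there are a map
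\[
\Lambda(Z)=y^*+(d^2Z',d^3Z''),\qquad y^*\in C^m,
\]
a tuple $G\in C[Z]^r$, an $r\times r$ matrix $N$ over $C$ with $\det N\ne0$, and $z\in\cO_n^m$ such that $y=\Lambda(z)$, $G(z)=0$ and
\begin{equation}\label{identity}
N\,F(\Lambda(Z))=d^3G(Z),\qquad \frac{\partial G}{\partial Z'}\equiv e\Id \pmod d .
\end{equation}
\end{lem}

Lemma \ref{newton} is used as follows. Let $c$ be a finite tuple of series not involving $x_l$ such that $d$, $y^*$, $N$ and $G$ are defined over $\K[x][c]$. A faithful deformation of $c$ preserves the first identity in \eqref{identity}, and $\det\wt N\ne0$. Since $\cD_n$ is a domain, we obtain:
\begin{itemize}
\item[$(*)$] \emph{If $\wt c$ is a faithful deformation of $c$, and $\wt z$ is a deformation of $z$ with $\wt G(\wt z)=0$, then $\wt\Lambda(\wt z)$ is a deformation of $y$ solving $F=0$.}
\end{itemize}

\begin{proof}[Proof of Proposition \ref{lift}]
Say that a system $(F,y)$ \emph{controls} $f$ if there are $P_j\in\K[x][Y]$ with $f_j=P_j(y)$ such that, for every deformation $\wt y$ solving $F=0$, the $P_j(\wt y)$ form a faithful deformation of $f$.

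\emph{Step 1: there is a controlling system whose Jacobian is not divisible by $x_1$.}
Lemma \ref{system}, applied to $y=f$, gives a controlling system. Write $J=x_1^qe$ with $x_1\nmid e$. If $q=0$ we are done. Otherwise apply Lemma \ref{newton} with $d=x_1^q$. Let $c$ be the tuple of all the coefficients, in $\K\{x_2,\dots,x_n\}$, of $y^*$, $N$ and $G$. Lemma \ref{system} gives a system $(F^0,c)$ whose Jacobian $J^0\ne0$ does not depend on $x_1$.

Regard $G$ as a tuple of polynomials over $\K[x]$ in $Z$ and in the unknowns of $F^0$. The equations $F^0=0$, $G=0$ have the solution $(c,z)$. Their Jacobian matrix is block triangular, with determinant
\[
J^0\det\frac{\partial G}{\partial Z'}(z)\equiv J^0e^r\not\equiv0\pmod{x_1}.
\]
The components of $f=\Lambda(z)$ are polynomials in $x,c,z$, and by $(*)$ the new system controls $f$.

\emph{Step 2: elimination of $x_n$.}
Let $(F,y)$ now denote the system of Step 1. The germ $Jf_1\cdots f_k$ does not vanish identically on $x_1=0$. After a linear change of $x_2,\dots,x_n$ it is therefore regular in $x_n$, and Weierstrass preparation gives $f_j=u_jW_j$. Add an unknown $T$, with value $0$, and the equation
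\[
x_nP_1(Y)\cdots P_k(Y)\,T=0 .
\]
The enlarged system, still denoted by $(F,y)$, controls $f$, and the Jacobian has been multiplied by $x_nf_1\cdots f_k$. So the new Jacobian has the form $de$, where $e$ is a unit and $d$ is a Weierstrass polynomial in $x_n$ divisible by $x_n$ and by each $W_j$.

Apply Lemma \ref{newton} with $C=\cO_{n-1}[x_n]$. Modulo $d$ we have $P_j(\Lambda(Z))\equiv P_j(y^*)\equiv f_j$. Hence the coefficients of $P_j(\Lambda(Z))$ are divisible by $W_j$ in $\cO_n$. By the uniqueness of Weierstrass division they are divisible by $W_j$ in $C$, so
\begin{equation}\label{factor}
P_j(\Lambda(Z))=W_j\,U_j(Z),\qquad U_j\in C[Z],\qquad U_j(z)=u_j .
\end{equation}
Let $b$ consist of all the coefficients, in $\cO_{n-1}$, of $d,y^*,N,G,W_j,U_j$.

Let $\wt b$ be a faithful deformation of $b$ in $\cD_{n-1}$. It is also faithful in $\cD_n$, as one sees by expanding a relation in powers of $x_n$. Put
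\[
\wt z''=(1-t)z''(x)+tz''(0).
\]
At $x=0$ the coefficients of $\wt G$ do not depend on $t$. So along $[0,1]\times\{0\}$ we have $\wt G(z(0))=0$ and $\partial\wt G/\partial Z'=e(0)\Id$. The implicit function theorem gives a unique analytic germ $\wt z'$ along this segment such that $\wt z'(t,0)=z'(0)$ and $\wt G(\wt z',\wt z'')=0$. It equals $z'$ at $t=0$, by uniqueness. It is Nash at $t=1$, because the equations are Nash there.

Thus $\wt z=(\wt z',\wt z'')$ is a deformation of $z$. By $(*)$ the germs $P_j(\wt\Lambda(\wt z))$ form a faithful deformation of $f$. By \eqref{factor} they equal $\wt u_j\wt W_j$, where $\wt u_j=\wt U_j(\wt z)$ is a deformation of $u_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{system}]
Let $A_i=\K[x][y_1,\dots,y_i]$. For each $i$ such that $y_i$ is algebraic over the fraction field of $A_{i-1}$, take its minimal polynomial and clear the denominators. This gives $M_i\in A_{i-1}[Y_i]$, which we write as $F_i(y_1,\dots,y_{i-1},Y_i)$ with $F_i\in\K[x][Y_1,\dots,Y_i]$. The Jacobian matrix of these $F_i$ with respect to the corresponding $Y_i$ is triangular. Its diagonal entries $M_i'(y_i)$ are nonzero, since the characteristic is zero. If $y$ does not depend on $x_1$, then $x_1$ is transcendental over $\K(x_2,\dots,x_n,y)$, so the $F_i$ can be chosen free of $x_1$.

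Let $\wt y$ be a deformation solving $F=0$, and suppose by induction that $(\wt y_1,\dots,\wt y_{i-1})$ is faithful. Let $P\in A_{i-1}[Y_i]$ vanish at $y_i$. If $y_i$ is transcendental over $A_{i-1}$, then $P=0$. Otherwise $aP=M_iQ$ for some $a\in A_{i-1}\setminus\{0\}$ and $Q\in A_{i-1}[Y_i]$. Then $\wt a\,\wt P(\wt y_i)=0$ and $\wt a\ne0$. In both cases $\wt P(\wt y_i)=0$, so $(\wt y_1,\dots,\wt y_i)$ is faithful.
\end{proof}

\begin{proof}[Proof of Lemma \ref{newton}]
Weierstrass division by $d^3$ gives $y=y^*+d^3(v',v'')$ with $y^*\in C^m$. Put $z=(dv',v'')$, so that $y=\Lambda(z)$. Let $M=\frac{\partial F}{\partial Y'}(y^*)$. Modulo $d^3$ we have $F(y^*)\equiv0$ and $\det M\equiv de$. Since $C\cap d^i\cO_n=d^iC$ for all $i$, it follows that $F(y^*)\in d^3C^r$ and $\det M=de^*$, where $e^*\in C$ and $e^*\equiv e\pmod d$. In particular $\det M\ne0$. Taylor's formula gives
\[
F(\Lambda(Z))=d^2MZ'+d^3L(Z'')+d^4Q(Z),
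\]
where $L$ and $Q$ are tuples of polynomials over $C$. Let $N$ be the adjugate matrix of $M$, and set
\[
G=e^*Z'+NL(Z'')+d\,NQ(Z).
\]
Then \eqref{identity} holds, and $d^3G(z)=NF(y)=0$.
\end{proof}

\section{Topological triviality of the deformation}\label{topology}

In this section real analytic germs are extended to complex values of $x$, while $t$ stays in $[0,1]$.

\begin{thm}\label{trivial}
Let $n\ge1$, $f\in\cO_n^k$ and $0<\eps<1$. There are a faithful deformation $\wt f$ of $f$, an open ball $\Omega$ centered at $0\in\C^n$, and injective maps $h_t:\Omega\to\C^n$, with $h_t(x)$ continuous in $(t,x)\in[0,1]\times\Omega$, such that:
\begin{enumerate}
\item $h_0$ is the identity, $h_t(0)=0$, and $h_t$ preserves the coordinate $x_1$;
\item $|\wt f_j(t,h_t(x))-f_j(x)|\le\eps|f_j(x)|$ for all $j$, $t$ and $x$;
\item if $\K=\R$, then $h_t$ commutes with complex conjugation.
\end{enumerate}
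\end{thm}

\subsection{Two lemmas in one complex variable}
The first lemma is a form of Ostrowski's theorem on the relative continuity of roots.

\begin{lem}\label{roots}
For every integer $\nu\ge1$ and every $\eta>0$ there is $\eps'\in(0,1)$ with the following property. Let $E_t(T)=\sum_{i=0}^\nu c_i(t)T^i$, $t\in[0,1]$, be monic polynomials with $|c_i(t)-c_i(0)|\le\eps'|c_i(0)|$. If $w:[0,1]\to\C$ is continuous and $E_t(w(t))=0$ for all $t$, then $|w(t)-w(0)|\le\eta|w(0)|$.
\end{lem}

\begin{proof}
Put $\eps'=\theta^\nu$ with $0<\theta<1/3$, and let $w_1,\dots,w_\nu$ be the roots of $E_0$. For $w=w(t)$ we have
\[
\prod_i|w-w_i|=|E_0(w)-E_t(w)|\le\theta^\nu\sum_i|c_i(0)||w|^i\le\theta^\nu\prod_i(|w|+|w_i|).
\]
So $|w-w_i|\le\theta(|w|+|w_i|)$ for some $i$. The path therefore lies in the union of the closed discs $D_i$ with center $w_i$ and radius $\rho|w_i|$, where $\rho=2\theta/(1-\theta)<1$.

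Each $D_i$ either equals $\{0\}$ or misses $0$. Hence $w(0)=0$ implies $w\equiv0$. If $w(0)\ne0$, then by connectedness $w(0)$ and $w(t)$ are joined by a chain of at most $\nu$ discs that miss $0$. The quotient of two points of one such disc differs from $1$ by at most $2\rho/(1-\rho)$. Thus
\[
\Big|\frac{w(t)}{w(0)}-1\Big|\le\Big(\frac{1+\rho}{1-\rho}\Big)^\nu-1,
\]
which is at most $\eta$ for small $\theta$.
\end{proof}

\begin{lem}\label{extension}
Fix $\eta>0$. To the graph $\Gamma\subset\C^2$ of an $\eta$-Lipschitz function on a nonempty finite subset of $\C$ one can assign a $2\eta$-Lipschitz extension $L_\Gamma:\C\to\C$, in such a way that:
\begin{enumerate}
\item[(a)] $L_\Gamma(z)$ is continuous in $(\Gamma,z)$, for the Hausdorff distance on graphs;
\item[(b)] $L_{\overline\Gamma}(\bar z)=\overline{L_\Gamma(z)}$, and $L_\Gamma=0$ if $\Gamma\subset\C\times\{0\}$.
\end{enumerate}
\end{lem}

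\begin{proof}
Set
\[
\re L_\Gamma(z)=\frac12\min_{(a,v)\in\Gamma}\big(\re v+\eta|z-a|\big)+\frac12\max_{(a,v)\in\Gamma}\big(\re v-\eta|z-a|\big),
\]
and define the imaginary part in the same way. The minimum and the maximum are $\eta$-Lipschitz in $z$ and continuous in $(\Gamma,z)$. Both equal $\re v$ at $z=a$, for every $(a,v)\in\Gamma$. Their sum changes sign when every $v$ is replaced by $-v$, which gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{trivial}}
Components $f_j=0$ can be ignored. Since $h_t$ is to preserve $x_1$, we may also divide each $f_j$ by a power of $x_1$ and assume that $x_1\nmid f_j$. The statement is unaffected by linear changes of $x_2,\dots,x_n$. So we may take $u_j$, $W_j$ and $b$ as in Proposition \ref{lift}.

If $n=1$, then $W_j=1$ and $b$ consists of constants. Take $\wt b=b$ and let $h_t$ be the identity. Since $\wt u_j(t,0)=u_j(0)\ne0$, property (2) holds near $0$.

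Let $n\ge2$, and assume the theorem in $n-1$ variables. Put $W=x_nW_1\cdots W_k$, let $p$ be its degree, and let $\zeta_1,\dots,\zeta_p$ be its roots. The coefficients of
\[
E(T)=\prod_{i,l=1}^p\big(T-(\zeta_i-\zeta_l)\big)
\]
are universal polynomials in those of $W$. Choose $\eta>0$ with $(1+2\eta)^p\le1+\eps$; in particular $2\eta<1$. Let $\eps'$ be given by Lemma \ref{roots} for $\nu=p^2$.

Apply the induction hypothesis, with $\eps'$, to the tuple formed by $b$ and the coefficients of $E$. This gives a faithful deformation of that tuple and maps $h'_t:\Omega'\to\C^{n-1}$. By faithfulness, the roots of $\wt E$ are the differences of the roots of $\wt W$. Proposition \ref{lift} gives the faithful deformation $\wt f_j=\wt u_j\wt W_j$. It remains to lift $h'_t$.

\emph{Motion of the roots.} A \emph{root path} over $x'\in\Omega'$ is a continuous function $\zeta:[0,1]\to\C$ with $\wt W(t,h'_t(x'),\zeta(t))=0$ for all $t$. For example, $0$ is a root path. The roots of a monic polynomial whose coefficients are continuous on an interval can be listed, with multiplicities, as continuous functions \cite[Chapter II, Theorem 5.2]{Ka}. So for each fixed $x'$ there are root paths $\zeta_{ji}$ such that
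\begin{equation}\label{split}
\wt W_j(t,h'_t(x'),x_n)=\prod_i\big(x_n-\zeta_{ji}(t)\big).
\end{equation}
The difference of two root paths $\zeta,\xi$ over $x'$ is a continuous root of $\wt E(t,h'_t(x'),T)$. Property (2) for the coefficients of $E$ and Lemma \ref{roots} give
\begin{equation}\label{lipschitz}
\big|(\zeta(t)-\zeta(0))-(\xi(t)-\xi(0))\big|\le\eta\,|\zeta(0)-\xi(0)| .
\end{equation}
Thus exactly one root path starts at each root of $W(x',\cdot)$, and distinct root paths never meet. Moreover
\[
\Gamma(t,x')=\big\{\big(\zeta(0),\zeta(t)-\zeta(0)\big):\ \zeta\text{ is a root path over }x'\big\}
\]
is the graph of an $\eta$-Lipschitz function on the set of these roots.

The set $\Gamma(t,x')$ is continuous in $(t,x')$. Indeed, fix $x'$, and take $\rho>0$ so small that the open tubes $\{(t,z):|z-\zeta(t)|<\rho\}$ around the root paths over $x'$ are disjoint. Let $y'$ be close to $x'$. By the continuity of roots and the compactness of $[0,1]$, all the roots over $y'$ lie in these tubes at all times, and each tube contains such a root at time $0$. A root path over $y'$ cannot change tubes. So every root path over either point is uniformly $\rho$-close to a root path over the other.

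\emph{The lift.} Define
\[
h_t(x',x_n)=\big(h'_t(x'),\ x_n+L_{\Gamma(t,x')}(x_n)\big).
\]
This is continuous in $(t,x)$, and it is injective in $x$ because $2\eta<1$. Property (1) holds because $\Gamma(0,x')\subset\C\times\{0\}$ and $(0,0)\in\Gamma(t,x')$. If $\K=\R$, then $\Gamma(t,\overline{x'})=\overline{\Gamma(t,x')}$, which gives (3).

Finally, write $L=L_{\Gamma(t,x')}$. By \eqref{split},
\[
\wt W_j(t,h_t(x))=\prod_i\big(x_n-\zeta_{ji}(0)+L(x_n)-L(\zeta_{ji}(0))\big)=W_j(x)\prod_i(1+\theta_i),
\]
where $|\theta_i|\le2\eta$ and there are at most $p-1$ factors. Since $\wt u_j(t,0)=u_j(0)\ne0$ and $h_t(0)=0$, on a small enough ball $\Omega$ we also have $\wt u_j(t,h_t(x))=u_j(x)(1+\theta_0)$ with $|\theta_0|\le2\eta$, for all $t$. Property (2) follows from $(1+2\eta)^p\le1+\eps$. \qed

\section{From analytic function germs to polynomials}\label{functions}

\subsection{Proof of Theorem \ref{toNash}}
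Write $g=\sum_ix_ig_i$. We work in $\K^{1+n}$ with coordinates $(s,x)$, the first coordinate being $s$. Apply Theorem \ref{trivial} to the tuple
\[
(s-g,\ g_1,\dots,g_n,\ f_1,\dots,f_k).
\]
At $t=1$ we obtain Nash germs $G,G_1,\dots,G_n,F_1,\dots,F_k$ and a map $h=h_1$. By faithfulness $G=s-\sum_ix_iG_i$, so $G(s,0)=s$. Hence $\{G=0\}$ is the graph $\{s=\hat g(x)\}$ of a Nash germ $\hat g$.

By (1), (3) and invariance of domain, $h$ defines a homeomorphism germ of $(\K^{1+n},0)$. By (2) it maps the graph of $g$ onto the graph of $\hat g$, and $\{f_j=0\}$ onto $\{F_j=0\}$. So there is a homeomorphism germ $\sigma$ of $(\K^n,0)$ such that
\[
h^{-1}(\hat g(x),x)=\big(g(\sigma(x)),\sigma(x)\big).
\]
Since $h$ preserves $s$, we have $g\circ\sigma=\hat g$. The Nash germ $\hat f_j(x)=F_j(\hat g(x),x)$ has the same zeros as $f_j\circ\sigma$. \qed

\subsection{Nash germs modulo a hypersurface}\label{modulo}
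We use the Artin--Mazur theorem in the following local form; see \cite{AM}, \cite[Theorem 8.4.4]{BCR} and \cite[Proposition 2]{BK}.

\emph{Any finitely many elements of $\cN_n$ lie in a ring $A=\K[x,y]$, where $y\in\cN_n^m$, $y(0)=0$, and the Zariski closure $X\subset\C^{n+m}$ of the graph of $y$ is nonsingular at the origin.}

Here $X$ is an irreducible variety of dimension $n$ defined over $\K$, with coordinate ring $A$, and $x\mapsto(x,y(x))$ parametrizes it near the origin.

\begin{lem}\label{congruence}
Let $\Delta,a_1,\dots,a_k\in\cN_n$, with $\Delta\ne0$ and $\Delta(0)=0$. There are Nash coordinates $w=(w_1,\dots,w_n)$ centered at $0$ such that every $a_j$ belongs to $\K[w]+\Delta\cN_n$.
\end{lem}

\begin{proof}
Take $A$ and $X$ as above, with $\Delta,a_j\in A$. All generic choices below can be made over $\K$, because $\R$ is Zariski dense in $\C$.

\emph{Step 1: reduction to rational functions.} The set $Z=X\cap\{\Delta=0\}$ has dimension $n-1$. The Zariski closure of $\C\cdot Z$ and the tangent space $T_0X$ are cones of dimension at most $n$. Choose a linear map $v:\C^{n+m}\to\C^n$ whose kernel meets these two cones only at $0$. Then $v|_Z$ is finite and $Z\cap v^{-1}(0)=\{0\}$. Moreover $v_1,\dots,v_n$ generate the maximal ideal of the local ring of $X$ at $0$, and as elements of $A$ they are Nash coordinates.

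It follows that $B=A/\Delta A$ is a finite $\K[v]$-module and that $B/(v)B=\K$. Thus the finite module $M=B/(\K[v]\cdot1)$ satisfies $(v)M=M$. By Nakayama's lemma, $M$ is annihilated by some $q\in\K[v]$ with $q(0)=1$. Therefore
\begin{equation}\label{rational}
A\subset\K[v][1/q]+\Delta\cN_n .
\end{equation}

\emph{Step 2: removal of the denominator.} The ideal $\Delta\cN_n$ contains a nonzero polynomial $P\in\K[v]$, namely the constant term of an equation of minimal degree for $\Delta$ over $\K[v]$. We discard the irreducible factors of $P$ that do not vanish at $0$, since they are units in $\cN_n$. Then $P$ and $q$ are coprime, so their common complex zeros form a set of dimension at most $n-2$. This set does not contain $0$. After a generic linear change of $v$, it misses the $v_n$-axis, and we may assume that $P$ is monic in $v_n$, of degree $\ell\ge1$.

Let $R\in\K[v']$ be the resultant of $P$ and $q$ with respect to $v_n$, where $v'=(v_1,\dots,v_{n-1})$. It lies in the ideal $(P,q)$, and $R(0)\ne0$. Put $\lambda=1/R$. Then
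\begin{equation}\label{resultant}
1/q\in\K[v][\lambda]+\Delta\cN_n .
\end{equation}
Define new Nash coordinates by
\[
w'=v',\qquad w_n=v_n+\lambda(v')-\lambda(0).
\]
Substituting $v_n=w_n+\lambda(0)-\lambda$ in $P$ gives $P=\pm\lambda^\ell+\sum_{i<\ell}p_i(w)\lambda^i$ with polynomials $p_i$. Hence
\[
R^{\ell-1}P=\pm\lambda+\sum_{i<\ell}p_i(w)R(w')^{\ell-1-i}.
\]
The left side lies in $\Delta\cN_n$, so the ring $\K[w]+\Delta\cN_n$ contains $\lambda$. It then contains all the $v_i$. By \eqref{resultant} and \eqref{rational} it contains $A$.
\end{proof}

\subsection{Proof of Theorem \ref{toPoly} and Theorem \ref{main}}
In Theorem \ref{toPoly} we may discard the $f_j$ that are zero. We may also assume $g\ne0$, since otherwise it suffices to treat $g=x_1$. After renumbering the variables, $\delta=\partial g/\partial x_n$ is not zero. Put
\[
f=x_1^2f_1\cdots f_k,\qquad\Delta=\delta^2f .
\]
Lemma \ref{congruence} gives Nash coordinates $w$, polynomials $P,P_j$ and Nash germs $c,c_j$ such that
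\[
P(w(x))=g+\Delta c,\qquad P_j(w(x))=f_j+\Delta c_j .
\]
Since $f/f_j$ vanishes at $0$, the germ $P_j(w(x))$ is $f_j$ times a unit.

Write $g(x',x_n+s)=g(x)+\delta(x)s+s^2Q(x,s)$, with $Q$ Nash. Since $f(0)=0$, the implicit function theorem gives a Nash germ $\xi(x)$ satisfying
\[
\xi+f\xi^2Q(x,\delta f\xi)=c .
\]
The map $\varphi(x)=(x',x_n+\delta f\xi)$ is tangent to the identity, so it is a Nash diffeomorphism germ. It satisfies
\[
g\circ\varphi=g+\Delta\big(\xi+f\xi^2Q(x,\delta f\xi)\big)=P\circ w .
\]
Also $f_j\circ\varphi\equiv f_j\pmod f$, so $f_j\circ\varphi$ is a unit times $f_j$, and hence a unit times $P_j\circ w$. Theorem \ref{toPoly} therefore holds with $\sigma=\varphi\circ w^{-1}$.

To prove Theorem \ref{main}, let $f_1,\dots,f_k$ be a list of defining equations for all the $V_i$. Apply Theorem \ref{toNash}, and then apply Theorem \ref{toPoly} to $\hat g,\hat f_1,\dots,\hat f_k$. The composite of the two maps turns $g$ into a polynomial, and the zero set of each $f_j$ into the zero set of a polynomial. Each $V_i$ is an intersection of such zero sets, so it becomes algebraic. \qed

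\section{Examples}\label{examples}

\begin{example}
The simplest case of Step 2 in Lemma \ref{congruence} is $n=2$, $\Delta=P=v_2$ and $q=R=1+v_1$. Then $w_1=v_1$ and $w_2=v_2+1/(1+v_1)-1$, so that $1/q=1+w_2-\Delta$. The line $\Delta=0$ has become the hyperbola $(1+w_1)(1+w_2)=1$, and the pole of $1/q$ on it has moved to infinity. As in Rabinowitsch's trick, a principal open set is realized as a closed one. Here this costs no additional variable.
\end{example}

\begin{example}
The units attached to the $f_j$ in Theorem \ref{toPoly} cannot be dropped. Following \cite[Section 6]{BPR}, take $n=1$, $g=x$ and $f_1=\sqrt{1+x^3}-1$. If $g\circ\sigma$ and $f_1\circ\sigma$ were both polynomials, they would give a nonconstant polynomial map from the line to the genus one curve $(Y+1)^2=1+X^3$, which is impossible.
\end{example}

\begin{example}
The map in Theorem \ref{toNash} cannot in general be a diffeomorphism. Otherwise, by Theorem \ref{toPoly}, every analytic set germ would be diffeomorphic to an algebraic one. This is false for Whitney's hypersurface
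\[
xy(y-x)\big(y-(3+z)x\big)\big(y-\gamma(z)x\big)=0,
\]
where $\gamma$ is transcendental and $\gamma(0)=4$; see \cite{Wh} and \cite[Section 6]{BPR}. In our proof, differentiability is lost only in the lifting of Section \ref{topology}.
\end{example}

\end{document}
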